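# The spectrum of time–frequency limiting on a ball: one asymptotic formula for all bandwidths, orders and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_{\alpha,k}(c)$ be the concentration eigenvalues of the generalized prolate spheroidal functions. We give an explicit formula that approximates both $\lambda_{\alpha,k}$ and $1-\lambda_{\alpha,k}$ with relative error $O(1/k)$, uniformly in the bandwidth $c>0$ and the order $\alpha\ge-\frac12$. The error is of optimal order. For the classical prolate functions this gives one asymptotic formula for the whole spectrum, before, inside and after the plunge region. For the ball in dimension $d\ge2$ it gives a third term in Widom's formula, with a power-saving remainder, both for traces and for the counting function.

## 1. Introduction

### 1.1 Setting

Let $\mathcal S_c$ be the operator on $L^2$ of the unit ball of $\mathbb R^d$ with kernel $(2\pi)^{-d}\int_{|p|\le c}e^{ip\cdot(x-y)}dp$. We recall its separation of variables [18, 20].

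For $\alpha\ge-\frac12$, the finite Hankel transform and the differential operator
$$\mathcal H\varphi(x)=c\int_0^1\sqrt{xy}\,J_\alpha(cxy)\varphi(y)\,dy,\qquad
-\frac d{dx}(1-x^2)\frac d{dx}+c^2x^2+\frac{\alpha^2-\frac14}{x^2}$$
have common eigenfunctions $x^{\alpha+1/2}f_k(x^2)$, with $f_k$ entire. Let $\chi_{\alpha,0}<\chi_{\alpha,1}<\cdots$ be the eigenvalues of the differential operator, and $\mu_{\alpha,k}$ the corresponding eigenvalues of $\mathcal H$. Put
$$\lambda_{\alpha,k}=\mu_{\alpha,k}^2\in(0,1),\qquad s_{\alpha,k}=\log\frac{1-\lambda_{\alpha,k}}{\lambda_{\alpha,k}} .$$

The eigenvalues of $\mathcal S_c$ are the $\lambda_{\alpha,k}$ with $\alpha=l+\frac d2-1$. Their multiplicity $m_\alpha$ is the dimension of the space of spherical harmonics of degree $l$. For these orders $\lambda_{\alpha,k}$ decreases in $k$.

For $d=1$ the orders $\alpha=\mp\frac12$ give the classical prolate functions of index $n=2k+\alpha+\frac12$. We then write $\lambda_n(c)$ and $\chi_n(c)$.

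### 1.2 Previous results

Dunster [6] obtained uniform approximations of the prolate functions, and a quantization rule for $\chi_n(c)$, in the range $n\le(1-\delta)2c/\pi$. This range stops short of the plunge at $n\approx2c/\pi$, where $\lambda_n(c)$ drops from near $1$ to near $0$. The best results known to us on the concentration eigenvalues are the following.

* **One large parameter.** Fuchs [7] proved, for fixed $n$ and $c\to\infty$, that
$$1-\lambda_n(c)\sim4\sqrt\pi\,8^nc^{n+1/2}e^{-2c}/n!.\tag{1.1}$$
See [4] for the analogue with fixed $\alpha$ and $k$. Widom [23] treated fixed $c$ and $n\to\infty$.
* **The plunge.** Slepian [19] derived a quantization rule formally, and des Cloizeaux and Mehta [5] made formal WKB calculations for $n$ comparable to $c$. Landau and Widom [13] proved the leading term of Slepian's rule at fixed thresholds. Finer fixed-threshold results for Toeplitz matrices are in [8], and non-asymptotic bounds are in [9].
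* **After the plunge.** Bonami and Karoui [3] determined $\log\lambda_n(c)$ up to $O(\log n)$.
* **Before the plunge.** Kulikov [11] determined $-\log(1-\lambda_n(c))$ up to unspecified constant factors, outside a window of width of order $\log^2c$.
* **Counting.** Azimifard [1] counted the eigenvalues above $(1+e^s)^{-1}$ with error $O(\log c+|s|)$, for $-c^{1/3}\lesssim s\lesssim\log c$.
* **Higher dimensions.** Sobolev [22] proved Widom's two-term formula, with remainder $o(c^{d-1}\log c)$; see [14] for entropies. Bounds uniform in the threshold, including bounds for balls, are in [2, 12]. Smith, Le Doussal, Majumdar and Schehr [21] derived the next term for the number variance and Rényi entropies of a ball by non-rigorous arguments.

### 1.3 Results

Put $\beta=\alpha$ if $\alpha>\frac12$, and $\beta=0$ if $|\alpha|\le\frac12$. For $X>X_*:=\inf_{0<t\le1}(c^2t+\beta^2/t)$, let
$$P(t)=c^2t^2-Xt+\beta^2=c^2(t-t_1)(t-t_2),\qquad Q(t)=\frac{P(t)}{4t^2(t-1)} .$$
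The roots satisfy $0\le t_1<\min(1,t_2)$. Define two complete elliptic integrals,
$$A(X)=\int_{t_1}^{\min(1,t_2)}Q^{1/2}\,dt,\qquad S(X)=2\int_1^{t_2}|Q|^{1/2}\,dt .$$
The sign of $S$ is that of $t_2-1$. Finally, put
$$\vartheta(\eta)=\arg\Gamma(\tfrac12+i\eta)-\eta\log|\eta|+\eta,\qquad N(X)=A(X)-\vartheta\Big(\frac{S(X)}{2\pi}\Big),$$
where the argument is continuous and vanishes at $\eta=0$.

**Theorem 1.** *There are absolute constants $k_0$ and $C$ with the following property. For all $\alpha\ge-\frac12$, $c>0$ and $k\ge k_0$, the equation*
$$N(X)=T_k:=\pi\Big(k+\frac{1+\alpha-\beta}2\Big)$$
*has exactly one solution $\widetilde X_k>X_*$, and*
$$\Big|\log\frac{1-\lambda_{\alpha,k}}{\lambda_{\alpha,k}}-S(\widetilde X_k)\Big|\le\frac Ck,\qquad
\big|S(\chi_{\alpha,k}+\tfrac14)-S(\widetilde X_k)\big|\le\frac Ck .$$

No relation between $k$, $\alpha$ and $c$ is assumed. The first inequality determines both $\lambda_{\alpha,k}$ and $1-\lambda_{\alpha,k}$ up to a factor $1+O(1/k)$, however small either of them is.

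For $d=1$ write $X=c^2\sigma^2$, so that
$$A=c\int_0^{\min(1,\sigma)}\sqrt{\frac{\sigma^2-x^2}{1-x^2}}\,dx,\qquad S=2c\int_1^\sigma\Big|\frac{\sigma^2-x^2}{1-x^2}\Big|^{1/2}dx .$$
Let $\sigma_n$ be a solution of $A-\vartheta(S/2\pi)=\frac\pi2(n+\frac12)$, and let $S_n$ be the corresponding value of $S$.

**Corollary 2.** (a) *Uniformly as $n+c\to\infty$,*
$$\frac{1-\lambda_n(c)}{\lambda_n(c)}=(1+o(1))\,g_ne^{S_n},\qquad g_n=\frac{\sqrt{2\pi}}{n!}\Big(\frac{n+\frac12}e\Big)^{n+1/2}.$$
*For $n\ge2k_0$ and all $c>0$, the error $o(1)$ is $O(1/n)$, and $\chi_n(c)=c^2\sigma_n^2+O(1+c/n)$.*

(b) *Put $\Delta=n+\frac12-2c/\pi$, and define $\eta$ by $\lambda_n(c)=(1+e^{2\pi\eta})^{-1}$. If $c$ is large and $|\Delta|/c$ is small, Slepian's rule holds in the form*
$$\tfrac\pi2\Delta=\eta\log4c-\arg\Gamma(\tfrac12+i\eta)+O\Big(\frac{\eta^2+\log c}c\Big).$$
*In particular, if $c\to\infty$ and $\Delta=o(c)$, then*
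$$\log\frac{1-\lambda_n(c)}{\lambda_n(c)}=(1+o(1))\frac{\pi^2\Delta}{\log\big(c/(1+|\Delta|)\big)}+O(1/c).$$

Since $\log g_n\sim1/(24n)$, letting $c\to\infty$ in (a) shows that the order $1/k$ for $s_{\alpha,k}$ in Theorem 1 cannot be improved. Part (a) also continues Dunster's rule, for spheroidal order zero, through and beyond the plunge. Part (b) gives the sharp constant in Kulikov's estimate.

Both $A$ and $S$ increase with $X$, by (3.6) below. Let $\mathcal A(s)$ and $\mathcal N(s)$ denote $A$ and $N$ as functions of $s=S(X)$. Set $\mathcal A(s)=0$ below the range of $S$.

**Corollary 3.** *Let $2\alpha\in\mathbb Z$ and $n_\alpha(s)=\#\{k:\lambda_{\alpha,k}>(1+e^s)^{-1}\}$. For all $c>0$ and $s\in\mathbb R$,*
$$n_\alpha(s)=\mathcal A(s)/\pi+O(1).$$
*If $\mathcal A(s)\ge2$, then*
$$n_\alpha(s)=\Big\lfloor\frac{\mathcal N(s)}\pi+\frac{1-\alpha+\beta}2+O\Big(\frac{\log\mathcal A(s)}{\mathcal A(s)}\Big)\Big\rfloor .$$
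*The implied constants are absolute.*

Uniformity in $\alpha$ allows us to sum over spherical harmonics. Let $\psi=\Gamma'/\Gamma$, let $\gamma$ be Euler's constant, and put
$$V_d=\frac1{2^d\,\Gamma(\frac d2+1)^2},\qquad
Y_d(\eta,c)=\frac2{\pi(d-1)!}\Big[\eta\log4c-\frac{3\eta}2\Big(\psi\Big(\frac{d+1}2\Big)+\gamma\Big)-\arg\Gamma\big(\tfrac12+i\eta\big)\Big].$$

**Theorem 4.** *Let $d\ge2$ and $c\to\infty$. Uniformly for $|\eta|\le\log^2c$, the number of eigenvalues of $\mathcal S_c$ above $(1+e^{2\pi\eta})^{-1}$ is*
$$V_dc^d+Y_d(\eta,c)\,c^{d-1}+O_d(c^{d-4/3}\log^4c).$$
*Suppose that $F\in C[0,1]\cap C^1(0,1)$, that $F(0)=0$, and that $|F'(\lambda)|\le C(\lambda(1-\lambda))^{q-1}$ for some $q>0$. Then*
$$\operatorname{Tr}F(\mathcal S_c)=F(1)V_dc^d+c^{d-1}\int_0^1F'(\lambda)\,Y_d\Big(\frac1{2\pi}\log\frac{1-\lambda}\lambda,\,c\Big)d\lambda+O_{d,F}(c^{d-4/3}\log^4c).$$

The trace formula covers the number variance, the von Neumann entropy and the Rényi entropies of every order in $(0,\infty)$.

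We do not treat bounded $k$ with unbounded $\alpha$, and we do not compute the absolute constants.

### 1.4 Method

An exact identity expresses $(1-\lambda)/\lambda$ as the Wronskian of one solution of the differential equation with its conjugate. This avoids subtracting nearly equal quantities. As in [6], the quantization rule comes from information at infinity.

The main difficulty is uniformity, because the points $0,t_1,t_2,1,\infty$ can collide in many ways. We show that in every configuration the errors are controlled by the single number $A$.

In Sections 2–6 all implied constants are absolute. By Stirling's formula, $\vartheta$ is odd and bounded, and
$$\vartheta(\eta)=O(1/|\eta|),\qquad\vartheta'(\eta)=O(\eta^{-2}),\qquad\vartheta'(\eta)=\log(1+1/|\eta|)+O(1).\tag{1.2}$$
We use the notation
$$a=t_1,\quad b=\min(1,t_2),\quad b^*=\max(1,t_2),\quad t_*=\tfrac12(a+b),$$
$$L=b-a,\quad G=b^*-b,\quad M=1+G/L .$$
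On the real line, $Q>0$ exactly on $(a,b)\cup(b^*,\infty)$.

## 2. Exact identities

Fix an eigenfunction $x^{\alpha+1/2}f(x^2)$ and drop the indices. Put $X=\chi+\frac14$, and assume $X>X_*$. For large $k$ this assumption is verified in Section 5.

The indicial equations give $f(0)f(1)\ne0$, and we normalize $f(1)=1$. The function $y(t)=t^{\alpha/2}f(t)$ satisfies
$$\big(t(1-t)y'\big)'=\frac{P(t)+\alpha^2-\beta^2+t}{4t}\,y .\tag{2.1}$$
Hence $w=(t(t-1))^{1/2}y$ satisfies
$$w''+(Q+\rho)w=0,\qquad\rho=\frac1{4t^2}+\frac1{4t(t-1)^2}+\frac{\alpha^2-\beta^2}{4t^2(t-1)} .\tag{2.2}$$
Note that $0\le\alpha^2-\beta^2\le\frac14$.

The integral equation reads $\mu\,y(x^2)=c\int_0^1J_\alpha(cxv)v^{\alpha+1}f(v^2)\,dv$. Integrate by parts twice, using $(z^{\nu+1}J_{\nu+1})'=z^{\nu+1}J_\nu$. As $x\to\infty$ in $\operatorname{Re}x\ge0$, with the parameters fixed, we get
$$\mu\,y(x^2)=\Big(\frac2{\pi c}\Big)^{1/2}x^{-3/2}\Big[\cos(cx-\omega)+O\big(e^{c|\operatorname{Im}x|}/|x|\big)\Big],\qquad\omega=\frac{\pi\alpha}2+\frac{3\pi}4 .\tag{2.3}$$

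Let $u$ be the solution of (2.2) in the closed upper half-plane, with $0$ and $1$ removed, such that
$$u(t)\sim(2\sqrt t/c)^{1/2}e^{ic\sqrt t}\qquad(t\to\infty).$$
This is the standard recessive solution at the irregular singular point [16, Ch. 7].

**Lemma 5.** *On $(0,1)$ we have*
$$\operatorname{Im}(\bar uu')=\frac{1-\lambda}\lambda .$$
*Modulo $\pi$, the argument of $u(t)$ tends to $\omega$ as $t\uparrow1$, and to $\omega+\pi/2$ as $t\downarrow1$.*

*Proof.* On $(1,\infty)$ we have $\operatorname{Im}(\bar uu')=1$, and (2.3) gives $\operatorname{Re}(e^{-i\omega}u)=\mu\sqrt\pi\,w$. Both exponents of (2.1) at $t=1$ are zero. The Wronskian therefore determines the coefficient of the logarithm in the imaginary part:
$$\frac{e^{-i\omega}u}{\sqrt{t(t-1)}}=\mu\sqrt\pi\,y+\frac i{\mu\sqrt\pi}\big(y\log(t-1)+y_1\big),$$
where $y_1$ is real and analytic near $1$. Continuing above $t=1$ gives, for $t<1$,
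$$\frac{e^{-i\omega}u}{i\sqrt{t(1-t)}}=\sqrt\pi\Big(\mu-\frac1\mu\Big)y+\frac i{\mu\sqrt\pi}\big(y\log(1-t)+y_1\big).$$
The limits of the argument can be read off from these two formulas. The Wronskian is constant on $(0,1)$, and letting $t\uparrow1$ shows that it equals $\mu^{-2}-1$. ∎

**Lemma 6.** *All zeros of $f$ are real and positive. None lies in $(0,a)$. If $t_2<1$, none lies in $[t_2,1]$. If $t_2>1$, none satisfies $1\le t\le t_2-2/(c^2L)$.*

*Proof.* By (2.3), $f$ has order $\frac12$. By (2.3), Rouché's theorem and conjugation symmetry, all but finitely many of its zeros $\tau_j$ are real.

We now use Stieltjes' electrostatic argument. The zeros are simple. The Hadamard product and the differential equation give
$$2\sum_{i\ne j}\frac1{\tau_j-\tau_i}+\frac{\alpha+1}{\tau_j}+\frac1{\tau_j-1}=0 .$$
At a nonreal zero of largest imaginary part, the left side would have negative imaginary part. So all zeros are real. If the smallest zero were negative, every term would be negative.

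For the remaining claims, multiply (2.1) by $y$ and integrate between a supposed zero and the adjacent singular point, $0$ or $1$. The boundary terms vanish; note that $a>0$ implies $\alpha>\frac12$. The numerator in (2.1) is positive on $(0,a)$ and on $[t_2,1]$. It is negative on the last interval, because there $-P\ge c^2Lt(t_2-t)\ge2t$. In each case we obtain a vanishing integral of a function of one sign, which is impossible. ∎

## 3. Uniform estimates

In this section $X>X_*$ is arbitrary, except in (3.5).

### 3.1 Scales

Put $r=r(t)=L+|t-t_*|$. Call $t\in\mathbb C$ *regular* if its distance from $\{0,a,b,b^*\}$ is at least $\varepsilon'r$. In each application $\varepsilon'>0$ will be an absolute constant. At regular points the triangle inequality gives
$$|t|\asymp b+r,\qquad|t-a|\asymp|t-b|\asymp r,\qquad|t-b^*|\asymp G+r .$$
Therefore
$$r|Q(t)|^{1/2}\asymp h(r):=\begin{cases}\dfrac{cr^2}{(b+r)\sqrt{G+r}},&t_2\le1,\\[2ex]\dfrac{cr\sqrt{G+r}}{1+r},&t_2\ge1.\end{cases}$$
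The function $h$ is increasing, and $h(2r)\le4h(r)$. Put $H=h(L)$. We claim that
$$A\asymp H,\qquad|S|\asymp\frac{HG}L\ \ \text{if }G\le L,\qquad|S|\gtrsim_\varepsilon H\log(1+M)\ \ \text{if }G\ge\varepsilon L .\tag{3.1}$$

For the first estimate, write $t=a+Lv$ with $0<v<1$. Then $t\ge bv$ and $(G+L)(1-v)\le b^*-t\le G+L$. Hence $L\sqrt Q\lesssim H(v(1-v))^{-1/2}$, which gives the upper bound. The middle third of $(a,b)$ gives the lower bound.

If $G\le L$, then $t\asymp1$ and $t-a\asymp L$ on $(b,b^*)$. So $|S|\asymp c\sqrt L\,G$, while $H\asymp cL^{3/2}$.

If $G\ge\varepsilon L$, the points with $\varepsilon L/4\le t-b\le G/2$ are regular, and $|Q|^{1/2}\gtrsim_\varepsilon H/(t-b)$ there. This proves (3.1).

In particular, $A\to0$ as $X\downarrow X_*$, and $A\to\infty$ as $X\to\infty$.

Define
$$g=-\frac{Q'}{4Q}=\frac1{2t}+\frac14\Big(\frac1{t-1}-\frac1{t-t_1}-\frac1{t-t_2}\Big),\qquad R=\rho+g'+g^2 .$$
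The functions $Q^{-1/4}\exp(\pm i\int\sqrt Q)$ solve (2.2) with $\rho$ replaced by $\rho-R$.

**Lemma 7.** *At regular points,*
$$\frac{r^2|R|}{h(r)}\lesssim\frac1H\Big[\Big(\frac Lr\Big)^{1/2}+\min\Big\{\frac r{ML},\Big(\frac{ML}r\Big)^{1/2}\Big\}\Big].$$

*Proof.* The function $\rho$ is a linear combination of $t^{-2}$, $(t-1)^{-2}$ and $(t(t-1))^{-1}$ with bounded coefficients. Hence $r^2|R|\lesssim1$. This suffices in three cases:

* If $t_2\le1$, then $h(r)\ge H(r/L)^{1/2}$.
* If $t_2\ge1$ and $r\le1$, then $h(r)\ge Hr/(2L)$.
* If $t_2\ge1$ and $r\ge ML$, then $h(r)\ge H(r/ML)^{1/2}$.

In the remaining case $t_2\ge1$ and $1\le r\le ML$. Then
$$\rho=\frac1{4t^2}+O(r^{-3}),\quad g=\frac1{2t}+O\Big(\frac1{r^2}+\frac1{ML}\Big),\quad g'=-\frac1{2t^2}+O\Big(\frac1{r^3}+\frac1{(ML)^2}\Big).$$
The leading terms of $R$ cancel, so $r^2|R|\lesssim1/r+r/(ML)$. Now use $h(r)\ge h(1)\gtrsim H/L\ge H$. ∎

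### 3.2 The recessive solution

For $\operatorname{Im}t>0$, the angle $\theta(x)=\arg(t-x)\in(0,\pi)$ increases with $x\in\mathbb R$. Since $0\le t_1<1$,
$$\arg Q=\theta(t_1)+\theta(t_2)-\theta(1)-2\theta(0)\in(-\pi,\pi).$$
We use principal powers of $Q$ in the upper half-plane, and their boundary values on $\mathbb R$. Put $\xi(t)=\int_1^t\sqrt Q$. Since $\operatorname{Re}\sqrt Q>0$, the function $\operatorname{Im}\xi$ increases along every upward vertical ray.

If $\beta>0$, then $\sqrt Q\sim i\beta/(2t)$ at $0$. Following the real axis, and passing above $0$, we find
$$\operatorname{Re}\xi=\begin{cases}0&\text{on }[b,b^*],\\-A&\text{on }(0,a),\\-A-\pi\beta/2&\text{on }(-\infty,0).\end{cases}\tag{3.2}$$
Write $\xi=c\sqrt t+\xi_\infty+o(1)$ at infinity. On $(b,b^*)$ we have $\sqrt Q=i\operatorname{sgn}(S)|Q|^{1/2}$. It follows that
$$\operatorname{Re}\xi_\infty=-A-\pi\beta/2,\qquad\operatorname{Im}(\xi_\infty-\xi(t))=S/2\quad(a<t<b).\tag{3.3}$$

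We use the Liouville–Green theorem [16, Ch. 6, Thm. 11.1] in the following form. Suppose that $\operatorname{Im}\xi$ is nondecreasing along a path to infinity, and that $\mathcal V(t)=\int_t^\infty|R|\,|Q|^{-1/2}|dt|$ is finite. Then there is a solution $Q^{-1/4}e^{i\xi}v$ with
$$|v-1|\le e^{\mathcal V}-1,\qquad|Q|^{-1/2}|v'|\le e^{\mathcal V}-1 .$$

Let $t_0$ be a real regular point with $Q(t_0)>0$ and $|t_0-t_*|\le L$. The points $t_0+i\tau$, $\tau\ge0$, are regular, with $r\asymp L+\tau$. Integrating Lemma 7 against $dr/r$ gives $\mathcal V(t_0)\lesssim1/H$. The resulting solution is recessive along the ray, so it equals $e^{i\xi_\infty}u$. Also $|g|/|Q|^{1/2}\lesssim1/H$ at $t_0$. Thus, for large $H$, at $t_0$,
$$u=Q^{-1/4}e^{i(\xi-\xi_\infty)}\big(1+O(1/H)\big),\qquad u'=iQ^{1/4}e^{i(\xi-\xi_\infty)}\big(1+O(1/H)\big).\tag{3.4}$$

Take $t_0=t_*$ and $X=\chi+\frac14$. For large $H$, Lemma 5 and (3.3) give
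$$\log\frac{1-\lambda}\lambda=S(\chi+\tfrac14)+O(1/H).\tag{3.5}$$
It remains to locate $\chi$ accurately enough.

### 3.3 The required accuracy

Put $\eta=S/2\pi$ and
$$\Omega=\frac{\log\big(2+H/(1+|\eta|)\big)}{\log(1+M)} .$$

**Lemma 8.** *If $A$ exceeds an absolute constant and $S\ne0$, then*
$$\frac{dN}{dS}\asymp\Omega,\qquad\Big|\frac{d\log M}{dS}\Big|\lesssim\frac1H .$$

*Proof.* Let $K(m)=\int_0^{\pi/2}(1-m\sin^2\phi)^{-1/2}d\phi$. Differentiation under the integral sign gives, for every $X>X_*$ with $S\ne0$,
$$\frac{dA}{dX}=\frac{K(1/M)}{2c\sqrt{ML}},\qquad\frac{dS}{dX}=\frac{K(1-1/M)}{c\sqrt{ML}} .\tag{3.6}$$
Hence
$$\frac{dN}{d\eta}=\frac{\pi K(1/M)}{K(1-1/M)}-\vartheta'(\eta).$$

If $G\le L$, the first term is $\log(L/G)+O(1)$, which equals $\log(H/|\eta|)+O(1)$ by (3.1). By (1.2),
$$dN/d\eta=\log\big(H/(1+|\eta|)\big)+O(1).$$
This is $\asymp\Omega$ when $H$ is large and $G/L$ is below a small absolute constant. For larger $G/L$, the first term is $\asymp1/\log(1+M)\asymp\Omega$, and $\vartheta'(\eta)=O(\eta^{-2})$ is negligible by (3.1).

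For the second claim, use $|dt_j/dX|=t_j/(c^2(t_2-t_1))$.

* If $t_2<1$, then $M=(1-t_1)/(t_2-t_1)$, so $|d\log M/dX|\lesssim b/(c^2L^2)$.
* If $t_2>1$, then $M=(t_2-t_1)/(1-t_1)$ and $t_2/(ML)\le2/L$, so $|d\log M/dX|\lesssim1/(c^2ML^2)$.

Dividing by $dS/dX\gtrsim1/(c\sqrt{ML})$ gives $O(1/H)$ in both cases. ∎

So we need a quantization rule with error $O(\Omega/H)$. When $M$ is large, this is smaller than the usual WKB error $O(1/H)$.

## 4. The quantization rule

**Proposition 9.** *There is an absolute constant $A_0$ such that, if $X=\chi+\frac14>X_*$ and $A(X)\ge A_0$, then*
$$\operatorname{dist}\Big(N(X)-\frac\pi2(1+\alpha-\beta),\ \pi\mathbb Z\Big)\lesssim\frac\Omega H .$$

We choose a small absolute constant $\delta$ in Section 4.2 and set $\varepsilon=\delta/2$. We then take $A_0$ large, and in particular large enough for (3.5) and Lemma 8.

### 4.1 The case $G\ge\varepsilon L$

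Here $\Omega\asymp1/\log(1+M)$. By (1.2) and (3.1), $\vartheta(\eta)=O(\Omega/H)$. It therefore suffices to prove the proposition with $A$ in place of $N$. We apply the argument principle on a circle around $[a,b]$.

*Step 1: a zero-free annulus.* If $t_2>1$, then $c^2LG\gtrsim H^2$, so $2/(c^2L)\le G/2$. By Lemma 6, in all cases the annulus $L/2<|t-t_*|<ML/2$ contains no zero of $f$. It also contains none of $a,b,b^*$. For some $i\in\{0,1\}$, the sub-annulus
$$\tfrac12LM^{i/2}<|t-t_*|<\tfrac12LM^{(i+1)/2}$$
omits $0$ as well.

Put $r_0=\frac12LM^{(2i+1)/4}$, $q=(1+\varepsilon)^{1/8}$ and $J=\lfloor\log M/\log(1+\varepsilon)\rfloor\ge1$. Define
$$D_j=\{t:\ r_0q^{-j}\le|t-t_*|\le r_0q^j\},\qquad0\le j\le J .$$
Since $q^J\le M^{1/8}$, the points of $D_J$ are regular, and they lie at distance $\gtrsim r$ from all zeros of $f$. On $D_J$ we have $r\asymp|t-t_*|$, and Lemma 7 gives
$$r^2|R|/h(r)\lesssim H^{-1}M^{-1/16}.\tag{4.1}$$
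The annulus surrounds exactly two branch points of $\sqrt Q$, namely $a$ and $b$. So $\sqrt Q$ continues to a single-valued function on $D_J$.

*Step 2: the logarithmic derivative.* By Lemma 6,
$$m(t):=\frac{w'}w=\frac{\alpha+1}{2t}+\frac1{2(t-1)}+\sum_j\frac1{t-\tau_j}=\int_{\mathbb R}\frac{d\varpi(\tau)}{t-\tau}$$
for a positive measure $\varpi$. Moreover $m'+m^2+Q+\rho=0$.

Let $t\in D_J$ with $\operatorname{Im}t\ge0$, and put $\hat t=t+ir$. The point $\hat t$ is regular, and $|\hat t-\tau|\lesssim|t-\tau|$ on the support of $\varpi$. Hence
$$|m'(t)|+|m'(\hat t)|\lesssim\int\frac{d\varpi(\tau)}{|\hat t-\tau|^2}=\frac{|\operatorname{Im}m(\hat t)|}{\operatorname{Im}\hat t}\le\frac{|m(\hat t)|}r .$$
The Riccati equation at $\hat t$ now gives $|m(\hat t)|\lesssim h(r)/r$. The same equation at $t$ then gives $m^2=-Q\,(1+O(1/h(r)))$.

By conjugation this holds on all of $D_J$. Since $D_J$ is connected, there is one choice of sign for which
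$$m=m_0+z,\qquad m_0=\pm i\sqrt Q+g,\qquad z=O(1/r).$$

The Riccati equation becomes $(2m_0+z)z=-z'-R$, and $|2m_0+z|\gtrsim h(r)/r$. Put $d_j=\max_{D_j}r|z|$. Cauchy's estimate and (4.1) give
$$d_j\le\frac CHd_{j+1}+\frac CHM^{-1/16}\quad(j<J),\qquad d_J\le C .$$
Iterate, using $H\ge2C$ and $J\asymp\log(1+M)$. This yields
$$d_0\lesssim H^{-1}\big(M^{-1/16}+2^{-J}\big)\lesssim\Omega/H .$$

*Step 3: integration.* Let $I=1$ if $0$ lies inside the circle $D_0$, and $I=0$ otherwise. Let $Z$ be the number of zeros of $f$ inside it. The circle encloses $t_1$ and exactly one of $1,t_2$. In both cases
$$\frac1{2\pi i}\oint(m-g)\,dt=Z+\frac12+\frac{\alpha I}2 .$$
On the real segments of $D_J$ the function $\sqrt Q$ is purely imaginary. Reflection and (3.2) therefore give $\oint\sqrt Q\,dt=-(2A+\pi\beta I)$. Thus
$$Z+\frac12+\frac{\alpha I}2=\mp\Big(\frac A\pi+\frac{\beta I}2\Big)+O(\Omega/H).$$
The left side is positive and $A$ is large, so the sign on the right is $+$. If $I=0$, then $a>0$ and $\alpha=\beta$. This proves the proposition in the present case.

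### 4.2 The case $G\le\varepsilon L$

Now the turning point $t_2$ may collide with the pole at $1$. We compare with a Coulomb wave. Lemma 5 gives the limiting phase of $u$ on both sides of $1$, so we can always work on the side away from $t_2$.

*Step 1: the comparison function.* For $\nu\ge0$ consider
$$U''+\Big(1+\frac{2\nu}x+\frac1{4x^2}\Big)U=0,\qquad\Xi(x)=\int_0^x\Big(1+\frac{2\nu}v\Big)^{1/2}dv .$$
At infinity, $\Xi(x)=x+\nu+\nu\log(2x/\nu)+o(1)$. The solution asymptotic to $e^{i\Xi}$ is therefore
$$U(x)=e^{-\pi\nu/2+i(\nu-\nu\log\nu)}\,W_{i\nu,0}(-2ix),$$
where $W$ is Whittaker's function. We have $W_{\kappa,0}(z)\sim-z^{1/2}\log z/\Gamma(\frac12-\kappa)$ as $z\to0$ [15, §13.14]. Hence
$$\arg U(0+)\equiv\vartheta(\nu)-\pi/4\pmod{2\pi}.\tag{4.2}$$

Put $Q_0=1+2\nu/x$ and $x_0=1/(1+\nu)$. The Liouville–Green remainder for this equation is $O(x^{-2})$, so its error integral is $O((x(x+\nu))^{-1/2})$. For $x\ge x_0$ this gives, uniformly in $\nu$,
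$$U=Q_0^{-1/4}e^{i\Xi}(1+\epsilon_1),\qquad U'=iQ_0^{1/4}e^{i\Xi}(1+\epsilon_2),\qquad|\epsilon_j|\lesssim(x(x+\nu))^{-1/2}\lesssim1.\tag{4.3}$$

For $x=x_0e^\tau\le x_0$, the function $U_1=x^{-1/2}U$ satisfies $\partial_\tau^2U_1+(x^2+2\nu x)U_1=0$. The coefficient is at most $3e^\tau$, and by (4.3) the Cauchy data at $\tau=0$ are bounded. Gronwall's inequality gives $|U_1|\lesssim1+|\tau|$. Combining the two ranges,
$$\int_0^{x_1}|U|^2\frac{dx}x\lesssim1+\int_0^{x_1}\frac{dx}{\sqrt{x(x+1+\nu)}}\lesssim\log\Big(2+\frac{x_1}{1+\nu}\Big).\tag{4.4}$$

*Step 2: a uniform change of variable.* Let $\varsigma=1$ if $t_2\le1$, and $\varsigma=-1$ otherwise. Put
$$\ell=\delta(1-a),\qquad t=1+\varsigma\ell z,\qquad p=G/\ell\le\tfrac12 .$$
Then
$$\ell^2Q=\Lambda^2F(z)^2\,\frac{z+p}z,\qquad\Lambda=\frac{c\ell\sqrt{1-a}}2\asymp H,\qquad F(z)=\frac{\sqrt{1+\varsigma\delta z}}{1+\varsigma\ell z} .$$
Write $F=\sum F_jz^j$. We have $F_0=1$ and $\sum_{j\ge1}2^j|F_j|=O(\delta)$.

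We first find a number $\kappa$ and a series $B=\sum B_jz^j$ such that
$$z(z+p)B'+(2z+p/2)B=F-\kappa .\tag{4.5}$$
The equations for the coefficients are
$$\kappa=1-pB_0/2,\qquad(j+1)B_{j-1}=F_j-p(j+\tfrac12)B_j\quad(j\ge1).$$
The second family defines a contraction in the norm $\sum2^j|B_j|$. So there is a real solution with $B=O(\delta)$ on $|z|<2$ and $\kappa=1+O(\delta)$.

For small $\delta$, the equation
$$\int_0^{E}\Big(\frac{1+vz}{1+v(z+p)}\Big)^{1/2}dv=\frac{B(z)}\kappa$$
has an analytic solution $E(z)=O(\delta)$ on $|z|<2$, real for real $z$. Put $\zeta=z+z(z+p)E(z)$. On $|z|\le\frac32$, both $\zeta/z$ and $\zeta'$ are $1+O(\delta)$. This fixes the choice of $\delta$.

Multiplying the left side of (4.5) by $\sqrt{(z+p)/z}$ gives the derivative of $Bz^{1/2}(z+p)^{3/2}$. Therefore, for $0<z\le1$,
$$\int_0^zF(\tau)\sqrt{\frac{\tau+p}\tau}\,d\tau=\kappa\int_0^z\sqrt{\frac{\tau+p}\tau}\,d\tau+Bz^{1/2}(z+p)^{3/2}=\kappa\int_0^\zeta\sqrt{\frac{\tau+p}\tau}\,d\tau .$$
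The last step is the substitution $\tau=z+vz(z+p)$ in the integral from $z$ to $\zeta$.

Integrating (4.5) against $|(z+p)/z|^{1/2}$ over $[-p,0]$ gives $|S|=\pi\Lambda\kappa p$. So, with
$$x(z)=\Lambda\kappa\zeta(z),\qquad\nu=\Lambda\kappa p/2=|\eta|,$$
we have $\Xi(x(z))=\varsigma\,\xi(t)$.

*Step 3: comparison.* The function $V=x'(z)^{-1/2}U(x(z))$ satisfies $\operatorname{Im}(\bar VV')=1$ and
$$V''+\Big(\ell^2Q+\frac{\zeta'^2}{4\zeta^2}+\frac12\{\zeta,z\}\Big)V=0,$$
where $\{\zeta,z\}$ is the Schwarzian derivative. Both $\zeta'^2/(4\zeta^2)$ and $\ell^2\rho$ equal $1/(4z^2)+O(1/z)$ on $(0,1]$. So this equation differs from (2.2), written in the variable $z$, by a real potential of size $O(1/z)$.

Let $\tilde u=\ell^{-1/2}e^{i\xi_\infty}u$ if $\varsigma=1$, and let $\tilde u$ be the complex conjugate of this function if $\varsigma=-1$. Use variation of constants:
$$\tilde u=c_1V+c_2\bar V,\qquad\tilde u'=c_1V'+c_2\bar V' .$$
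The point $z=1$ corresponds to a regular point at which (3.4) applies. Comparing with (4.3) gives $(c_1,c_2)=(1,0)+O(1/H)$ there.

On $(0,1]$ we have $|c_1'|+|c_2'|\lesssim(|c_1|+|c_2|)|V|^2/z$. By (4.4),
$$\int_0^1|V|^2\frac{dz}z\lesssim\frac\Omega H .$$
Gronwall's inequality gives $\tilde u/V=1+O(\Omega/H)$ on $(0,1]$.

Let $z\downarrow0$, and use Lemma 5, (3.3) and (4.2). Modulo $\pi$, and up to $O(\Omega/H)$,
$$\vartheta(\nu)-\frac\pi4\equiv\begin{cases}-A-\pi\beta/2+\omega+\pi/2,&\varsigma=1,\\ \ \ A+\pi\beta/2-\omega,&\varsigma=-1.\end{cases}$$
Since $\eta=-\varsigma\nu$ and $\vartheta$ is odd, both cases say that $A-\vartheta(\eta)\equiv\frac\pi2(1+\alpha-\beta)$. This completes the proof of Proposition 9. ∎

## 5. Proof of Theorem 1

The function $N$ is continuous, and $N=A+O(1)$. By Lemma 8 it is strictly increasing where $A\ge A_0$. Since $A$ increases from $0$ to $\infty$, the solution $\widetilde X_k$ exists and is unique for $k\ge k_0$.

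We identify the integer in Proposition 9 by continuity in $c$. Fix $\alpha$ and $k\ge k_0$, and let $X_k(c)=\chi_{\alpha,k}+\frac14$. By the min–max principle, $X_k$ is continuous for $c\ge0$. At $c=0$ the functions $f_k$ are Jacobi polynomials, and $X_k(0)=(2k+\alpha+1)^2$.

Hence $X_k>X_*$ for small $c$. As $c\to0$ we have $M\to\infty$ and, with $X=X_k(0)$,
$$A(X_k(c))\to\int_{\beta^2/X}^1\frac{\sqrt{Xt-\beta^2}}{2t\sqrt{1-t}}\,dt=\frac\pi2\big(\sqrt X-\beta\big)=T_k .$$
By (3.1), $S\to\infty$. So $N(X_k)\to T_k$.

Consider the set of $c>0$ for which $X_k>X_*$ and $|N(X_k)-T_k|\le1$. We have just shown that it is nonempty. On this set $A(X_k)=\pi k+O(1)$. It is closed in $(0,\infty)$, because $A\to0$ when $X-X_*\to0$. It is open, because Proposition 9 improves the bound $1$ to $O(\log k/k)$. So it is all of $(0,\infty)$.

Thus, for every $c>0$, at $X=X_k$ we have
$$H\asymp k,\qquad|N(X_k)-N(\widetilde X_k)|\lesssim\Omega(X_k)/k .$$
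Between $X_k$ and $\widetilde X_k$ we have $H\asymp A\asymp k$. On the part of this interval where $|S-S(X_k)|\le1$, the second estimate of Lemma 8 shows that $\Omega\asymp\Omega(X_k)$. The first estimate then gives
$$\Omega(X_k)\min\{1,|S(\widetilde X_k)-S(X_k)|\}\lesssim\Omega(X_k)/k .$$
This is the second inequality of the theorem. The first follows from (3.5). ∎

Since $d\mathcal N/ds\lesssim\log\mathcal A$ where $\mathcal A\ge A_0$, we also obtain
$$\mathcal N(s_{\alpha,k})=T_k+O(\log k/k).\tag{5.1}$$

## 6. Proofs of the corollaries

**Lemma 10.** *For $\beta<c$ put*
$$\Phi(\beta)=\sqrt{c^2-\beta^2}-\beta\arccos(\beta/c),\qquad H_0(\beta)=(c^2-\beta^2)^{3/2}/c^2 .$$
*If $|\eta|/H_0$ is below a small absolute constant, then $\mathcal A(2\pi\eta)\asymp H_0$ and*
$$\mathcal N(2\pi\eta)=\Phi(\beta)+\eta\log4H_0-\arg\Gamma(\tfrac12+i\eta)+O(\eta^2/H_0).$$

*Proof.* At $t_2=1$ we have $S=0$ and $A=\Phi(\beta)$. Put $L_0=1-\beta^2/c^2$, and let $G=|t_2-1|\le L_0/10$. Since $t_1t_2=1-L_0$, we have $L=L_0+O(G)$ and $H\asymp H_0$. The integral defining $S$ gives
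$$|\eta|=\frac{H_0G}{4L_0}\big(1+O(G/L_0)\big).$$
Put $m=1-1/M=G/(L+G)$. By (3.6) and the expansion of the elliptic nome [15, §19.5],
$$\frac{dA}{d\eta}=\frac{\pi K(1-m)}{K(m)}=\log\frac{16}m+O(m)=\log\frac{4H_0}{|\eta|}+O\Big(\frac{|\eta|}{H_0}\Big).$$
Integrate from $0$ and subtract $\vartheta(\eta)$. ∎

**Proof of Corollary 2.** Here $\beta=0$ and $T_k=\frac\pi2(n+\frac12)$.

(a) For $n\ge2k_0$, apply Theorem 1 and $g_n=1+O(1/n)$. The estimate for $\chi_n$ follows because, by (3.6), $dS/dX\gtrsim1/(c\max(1,\sigma))\gtrsim1/(n+c)$ between $X_k$ and $\widetilde X_k$.

By passing to subsequences, it remains to treat fixed $n$ and $c\to\infty$. A solution $\sigma_n$ exists by the intermediate value theorem. For any solution $A$ is bounded, so $\sigma_n\to0$. For small $\sigma$,
$$A=\tfrac\pi4c\sigma^2\big(1+O(\sigma^2)\big),\qquad S=-2c+c\sigma^2\Big(\log\frac4\sigma+\frac12\Big)+O\Big(c\sigma^4\log\frac1\sigma\Big).$$
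Hence $\vartheta(S_n/2\pi)=O(1/c)$ and $c\sigma_n^2=2n+1+O(1/c)$. Therefore
$$e^{S_n}\sim e^{-2c}\Big(\frac{8ec}{n+\frac12}\Big)^{n+1/2}.$$
Multiplying by $g_n$ gives exactly the right side of Fuchs' formula (1.1).

(b) In Lemma 10 we have $\Phi=H_0=c$. If $|\Delta|/c$ is small, then (5.1) and the monotonicity of $\mathcal N$ force $\eta$ into the range of that lemma. The first formula follows.

By Stirling's formula it implies
$$\tfrac\pi2\Delta=\eta\,(\mathcal L+O(1))+O(\log c/c),\qquad\mathcal L=\log\frac c{1+|\eta|} .$$
If $\Delta=o(c)$, then $\mathcal L\to\infty$ and $\log(c/(1+|\Delta|))=\mathcal L+O(\log\mathcal L)$. Divide by $\mathcal L$. The last error term becomes $O(1/c)$ if $|\eta|\le\sqrt c$, and $o(|\eta|)$ otherwise. ∎

**Proof of Corollary 3.** The numbers $s_{\alpha,k}$ increase with $k$. By (5.1), $\mathcal A(s_{\alpha,k})=\pi k+O(1)$ for $k\ge k_0$. So $n_\alpha(s)$ is bounded when $\mathcal A(s)$ is bounded, and both claims then hold.

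If $\mathcal A(s)$ is large, all $k\le k_0$ are counted. An index $k>k_0$ is counted exactly when $\mathcal N(s_{\alpha,k})<\mathcal N(s)$. Now apply (5.1). ∎

## 7. Proof of Theorem 4

Constants may now depend on $d$. Let $|\eta|\le\log^2c$ and $T=c^{1/3}\log^2c$. We must evaluate $\sum_\alpha m_\alpha n_\alpha(2\pi\eta)$.

The multiplicities $m_\alpha$ are nondecreasing. For $d=2$, $m_0=1$ and $m_\alpha=2$ otherwise. For $d=3$, $m_\alpha=2\alpha$. For $d\ge4$,
$$m_\alpha=\frac{2\alpha^{d-2}}{(d-2)!}+O(\alpha^{d-4}).$$

**Orders $\alpha>c-T$.** Put $\nu_j=\alpha+2j+1$. The functions $\sqrt{2\nu_j}\,x^{\alpha+1/2}P_j^{(\alpha,0)}(1-2x^2)$ form an orthonormal basis of $L^2(0,1)$. The operator $\mathcal H$ maps them to $\sqrt{2\nu_j}\,x^{-1/2}J_{\nu_j}(cx)$ [18].

For $0<z\le c<\nu$ and $\nu\ge1$ we have $|J_\nu(z)|\le z$. Kapteyn's inequality [15, §10.14] also gives, with $v=(1-z^2/\nu^2)^{1/2}$,
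$$|J_\nu(z)|\le e^{-\nu(\operatorname{artanh}v-v)}\le\exp\Big(-\frac{(\nu-c)^{3/2}}{3\sqrt\nu}\Big).$$
By the min–max principle, if $\nu_k>c$ then
$$\lambda_{\alpha,k}\le\sum_{j\ge k}2\nu_j\int_0^cJ_{\nu_j}(z)^2\frac{dz}z\le\sum_{j\ge k}2c\nu_j\exp\Big(-\frac{(\nu_j-c)^{3/2}}{3\sqrt{\nu_j}}\Big).\tag{7.1}$$

For $\nu_k\ge c+T$ this is $O(\exp(-\frac1{10}\log^3c))$, which is below the threshold. There are $O(T^2)$ pairs $(\alpha,k)$ with $\alpha>c-T$ and $\nu_k<c+T$. So these orders contribute $O(c^{d-2}T^2)=O(c^{d-4/3}\log^4c)$.

**Orders $\alpha\le c-T$.** Here $H_0(\alpha)\asymp(c-\alpha)^{3/2}c^{-1/2}\ge\log^3c$, so Lemma 10 applies. Put
$$\Theta(\alpha)=\frac1\pi\Big[\Phi(\alpha)+\eta\log4H_0(\alpha)-\arg\Gamma(\tfrac12+i\eta)\Big].$$
For $\alpha>\frac12$, Corollary 3 gives
$$n_\alpha(2\pi\eta)=\Big\lfloor\Theta(\alpha)+\frac12+O\Big(\frac{\log^4c}{H_0(\alpha)}\Big)\Big\rfloor .\tag{7.2}$$
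There is at most one order $\alpha\le\frac12$, and for it $n_\alpha(2\pi\eta)=\Theta(\alpha)+O(1)$.

We remove the integer parts using van der Corput's theorem [10, Ch. 2]. It states that if $\phi\in C^2$ and $|\phi''|\asymp\Lambda\le1$ on an interval of length at most $Y$, then
$$\sum_l\big(\{\phi(l)\}-\tfrac12\big)\lesssim Y\Lambda^{1/3}+\Lambda^{-1/2}$$
in absolute value. The sum runs over the integers of the interval, and braces denote the fractional part.

Consider a dyadic block $Y\le c-\alpha<2Y$, with $T\le Y\le c$. On it,
$$\pi\Theta''=(c^2-\alpha^2)^{-1/2}+O(|\eta|Y^{-2})\asymp(cY)^{-1/2},$$
because $|\eta|/H_0\to0$. Bound (7.2) above and below by replacing its error term with the constants $\pm Cc^{1/2}Y^{-3/2}\log^4c$. On any subinterval of the block we obtain
$$\Big|\sum\big(n_\alpha(2\pi\eta)-\Theta(\alpha)\big)\Big|\lesssim Y^{5/6}c^{-1/6}+(cY)^{1/4}+(c/Y)^{1/2}\log^4c .$$
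These bounds sum to $O(c^{2/3})$ over the blocks. Partial summation gives
$$\sum_{\alpha\le c-T}m_\alpha\big(n_\alpha(2\pi\eta)-\Theta(\alpha)\big)=O(c^{d-4/3}).$$

**The smooth sum.** Extend $\Phi$ by zero beyond $c$. The extension is $C^1$, and $\int_0^c|(\alpha^{d-2}\Phi)''|\,d\alpha\lesssim c^{d-2}$. The trapezoidal rule gives
$$\sum_\alpha m_\alpha\Phi(\alpha)=\frac2{(d-2)!}\int_0^c\alpha^{d-2}\Phi(\alpha)\,d\alpha+O(c^{d-2}).$$
For $d=2$ the value $m_0=1$ is exactly the trapezoidal endpoint weight. For $d\ge3$ the endpoint terms are $O(c)$.

Replacing the sums of the other terms of $\Theta$ by integrals, and adding the range $c-T<\alpha<c$, costs $O(c^{d-2}T\log^3c)$. So the required count equals
$$\frac2{(d-2)!}\int_0^c\alpha^{d-2}\Theta(\alpha)\,d\alpha+O(c^{d-4/3}\log^4c).$$

Two integrations by parts give
$$\frac2{\pi(d-2)!}\int_0^c\alpha^{d-2}\Phi\,d\alpha=\frac{2c^d}{\pi\,d!}\int_0^1\frac{v^d\,dv}{\sqrt{1-v^2}}=V_dc^d .$$
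Also $\log4H_0=\log4c+\frac32\log(1-\alpha^2/c^2)$, and
$$(d-1)\int_0^1v^{d-2}\log(1-v^2)\,dv=-\psi\Big(\frac{d+1}2\Big)-\gamma .$$
This proves the counting formula.

**Traces.** We have
$$\operatorname{Tr}F(\mathcal S_c)=\int_0^1F'(\lambda)\,\#\{\text{eigenvalues}>\lambda\}\,d\lambda .$$
With $\lambda=(1+e^{2\pi\eta})^{-1}$, the hypothesis gives $|F'(\lambda)\,d\lambda|\lesssim e^{-2\pi q|\eta|}|d\eta|$.

By (7.1), $\lambda_{\alpha,k}\lesssim e^{-\nu_k/10}$ when $\nu_k\ge2c$. So the counting function is $O((c+|\eta|)^d)$ for all $\eta$. The range $|\eta|>\log^2c$ therefore contributes less than any negative power of $c$, both to the trace and to the claimed main terms. On the remaining range we insert the counting formula. ∎
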